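\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}

\title{Global $BV$ solutions with large shocks and their convergence to diffusion waves for the one-dimensional $p$-system with time-dependent non-smooth damping}
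\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional $p$-system with a convex pressure and a damping coefficient which is only measurable and comparable to $\alpha(1+t)^{-\lambda}$, $0\le\lambda<1$.
For a class of initial data with arbitrarily large amplitude, total variation and shocks, we construct global entropy solutions whose total variation is bounded uniformly in time, and we prove that they converge in $L^\infty$ to a diffusion wave.
For every $\alpha$, the class contains the shock tube data with any density ratio and their small $BV$ perturbations.
Any given $BV$ datum away from vacuum with continuous velocity belongs to it when $\alpha$ is large.
There is no restriction on the adiabatic exponent.
The velocity decays like $(1+t)^{-(1-\lambda)/2}$, which is optimal.
The proof combines the stability of large monotone wave patterns with an inequality which bounds the growth of the total variation by the entropy dissipated in shocks.
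\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:p}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p(v)_x=-b(t)u,&\qquad&(x,t)\in\R\times(0,\infty),\\
&(v,u)(x,0)=U_0(x)=(v_0,u_0)(x),&&x\in\R,
\end{aligned}
\right.
\end{equation}
for the specific volume $v>0$ and the velocity $u$ of a gas in a porous medium.
The pressure $p\in C^\infty((0,\infty))$ satisfies $p'<0<p''$, as does $v^{-\gamma}$ for every $\gamma>0$.
The coefficient $b$ is measurable, and
\begin{equation}\label{eq:b}
c_0\alpha(1+t)^{-\lambda}\le b(t)\le c_1\alpha(1+t)^{-\lambda},
\qquad 0\le\lambda<1,\quad c_0,c_1>0,\quad\alpha\ge1 .
\end{equation}
The datum $U_0$ is right-continuous and has bounded variation. Its limits at $\pm\infty$ are denoted by $(v_\pm,u_\pm)$.

For constant $b$, Hsiao--Liu~\cite{HL} and Nishihara~\cite{Nh} proved that small smooth solutions converge uniformly to a diffusion wave, that is, to a self-similar solution of the equation given by Darcy's law.
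Zhao~\cite{Zh} treated certain smooth solutions near strong diffusion waves.
The coefficient $(1+t)^{-\lambda}$ was studied in \cite{Li,Cui,GHJW}; see \cite{Chen,Su} for further classes of global classical solutions.
Fujimura--Sobajima~\cite{FS} recently removed the differentiability of $b$ by means of auxiliary functions solving
\begin{equation}\label{eq:gh}
1+g'=bg,\qquad 1-h'=bh .
\end{equation}
They assume that $b$ is continuous, that $|g'|\lesssim(1+t)^{\lambda-1}$, and that the wave strength and the initial perturbation are small, the latter in a Sobolev norm.

Damping does not prevent steep data from forming shocks, so one wants a theory that contains them.
Bounded entropy solutions obtained by compensated compactness approach diffusion waves in integral norms \cite{SX,HP,ES}.
Such estimates do not control the variation, and they do not show that the shocks die out.
Global $BV$ solutions are known, for constant $b$, in more restricted settings.
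Dafermos~\cite{Da} constructed them near a constant state, and Dafermos--Pan~\cite{DP} for small data with distinct end states.
Large data have been treated for the isothermal law $p=1/v$ \cite{LNY,AG}.
Frid~\cite{Fr} considered periodic data under conditions of the type introduced by Bakhvalov~\cite{Ba}, and Hsiao--Tang~\cite{HT} constructed piecewise smooth solutions of certain Riemann problems.

Two obstacles stand in the way of large data.
First, for $\gamma>1$ the collision of opposite shocks increases the variation. Without damping, Bressan--Chen--Zhang--Zhu~\cite{BCZZ} used this to build front tracking patterns whose variation is unbounded.
Second, the damping keeps converting waves of one family into waves of the other. Glimm's interaction potential is therefore replenished at the rate $b(t)$, which is not integrable.

We overcome both obstacles for data which are nearly monotone on the length scale of the damping. Put
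\[
c(v)=\sqrt{-p'(v)},\qquad \Phi(v)=\int_1^vc(\xi)\,d\xi .
\]

\begin{definition}\label{def}
(i) A pair of states $(U_l,U_r)$ is \emph{ordered} if
\begin{equation}\label{eq:ord}
-\sqrt{(p(v_l)-p(v_r))(v_r-v_l)}\le u_r-u_l\le|\Phi(v_r)-\Phi(v_l)| .
\end{equation}
A function $U=(v,u)$ on an interval is \emph{ordered} if $v$ is monotone and $(U(x),U(y))$ is ordered whenever $x<y$.

\noindent(ii) We write $U_0\in\mathcal A(M,\varepsilon,\alpha)$ if
\begin{equation}\label{eq:M}
M^{-1}\le v_0\le M,\qquad |u_0|\le M,\qquad \TV(U_0)\le M,
\end{equation}
and if on every interval $I$ of length $1/(\varepsilon\alpha)$ there is an ordered function $U^I$ such that
\[
\sup_I|U_0-U^I|+\TV(U_0-U^I;I)\le\varepsilon .
\]
\end{definition}

Condition \eqref{eq:ord} says that the Riemann solution consists neither of two shocks nor of two rarefactions.
It holds for a single shock or rarefaction of any strength, and it holds whenever $u_l=u_r$.

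For each $M$ we find $\varepsilon>0$ such that all data in $\mathcal A(M,\varepsilon,\alpha)$ have global $BV$ solutions which converge uniformly to the diffusion wave.
To our knowledge, this is the first global $BV$ result for \eqref{eq:p} which allows large shocks and large variation for every convex pressure. This is so even for constant $b$.

The proof has two stages.
On a bounded time interval, the waves which go against the local direction of monotonicity remain small, although the other waves are large.
At the end of this interval, an energy estimate and near monotonicity force all shocks to be weak.
From then on we use an inequality of the form
\begin{equation}\label{eq:idea}
\text{relative growth of the variation}\ \lesssim\ \sup(\text{shock strength})^2+\int b(t)D(t)\,dt,
\end{equation}
where $D$ is the rate of entropy dissipation in shocks.
Although $\int b\,dt$ diverges, the energy estimate shows that $\int bD\,dt$ is small.

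Several tools are borrowed.
The functions $g,h$ come from \cite{FS}.
Relative entropy estimates for damped flows appear in \cite{Da,HP,LT}, and operator splitting in \cite{DH}.
For front tracking we follow \cite{BJ,Br}.
Measuring waves by the jump of a function of $v$ goes back to Nishida~\cite{Ni}. Weighted strengths for large data were used in \cite{DiP,Sch}, and approximate characteristics in \cite{GL}.

Section~\ref{sec:2} introduces the approximate solutions and states the results.
Section~\ref{sec:3} treats the auxiliary functions and the profiles, and Section~\ref{sec:4} the energy estimates.
Section~\ref{sec:5} contains the estimates of the variation and completes the proofs.

\section{Reformulations and results}\label{sec:2}

\subsection{Reformulations}

Let $P'=-p$. An \emph{entropy solution} is a bounded weak solution $U=(v,u)$ of \eqref{eq:p}, continuous in time with values in $L^1_{\rm loc}$, such that $\inf v>0$ and
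\begin{equation}\label{eq:mu}
\mu:=-\bigl(\tfrac12u^2+P(v)\bigr)_t-(up(v))_x-bu^2\ge0 .
\end{equation}
We put
\[
B(t)=\int_0^tb,\quad
g(t)=\int_t^\infty e^{B(t)-B(s)}ds,\quad
h(t)=\int_0^te^{B(s)-B(t)}ds,\quad H(t)=\int_0^th .
\]
Then \eqref{eq:gh} holds almost everywhere. Let $\vartheta(x,\tau)$ be the bounded solution of
\begin{equation}\label{eq:diff}
\vartheta_\tau+p(\vartheta)_{xx}=0
\end{equation}
with $\vartheta(x,0)=v_0(x)$. The solution whose datum equals $v_\pm$ for $\pm x>0$ is the diffusion wave $\phi(x/\sqrt\tau)$. If $v_+\ne v_-$, then $\phi$ is strictly monotone \cite{vDP}.

\medskip\noindent\textbf{Normalization.}
Theorems~\ref{thm:ex} and~\ref{thm:main} below are invariant under dilations of $(x,t)$. In the proofs we use the variables $(\alpha x,\alpha t)$. The intervals in Definition~\ref{def} then have length $1/\varepsilon$, and \eqref{eq:b} becomes
\begin{equation}\label{eq:ell}
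c_0/\ell(t)\le b(t)\le c_1/\ell(t),\qquad \ell(t):=(1+t/\alpha)^\lambda .
\end{equation}
Our solutions will satisfy
\begin{equation}\label{eq:range}
(2M)^{-1}\le v\le2M .
\end{equation}
We may therefore change $p$ outside this range, keeping $p'<0<p''$, so that $\Phi$ maps $(0,\infty)$ onto $\R$.
Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $M,p,c_0,c_1,\lambda$.

\medskip\noindent\textbf{Waves.}
We use $\psi=\Phi(v)$ and the Riemann invariants $r=\psi+u$ and $s=\psi-u$. Regarding $c$ as a function of $\psi$, we define
\[
\Gamma[a,a']=\Bigl(\int_a^{a'}c\,d\psi\int_a^{a'}\frac{d\psi}c\Bigr)^{1/2}-(a'-a)\quad(a<a'),
\qquad \Gamma[a,a']=0\quad(a\ge a').
\]
Then $\Gamma[a,a']=k(a,a')(a'-a)_+^3$ with $k$ smooth.
By the Cauchy--Schwarz inequality, $\Gamma$ is nonnegative and superadditive. Hence it increases with the interval.

The signed \emph{strength} of a wave is $\sigma=\psi_r-\psi_l$. A total strength always means a sum of absolute values. The wave curves are
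\begin{equation}\label{eq:curves}
u_r-u_l=\sigma-\Gamma[\psi_r,\psi_l]\quad\text{(1-waves)},\qquad
u_r-u_l=-\sigma-\Gamma[\psi_l,\psi_r]\quad\text{(2-waves)}.
\end{equation}
We call the term $\Gamma$ the \emph{defect} of the wave.
The positive waves are the 1-rarefactions $R_1$ and the 2-shocks $S_2$. The negative waves are the 1-shocks $S_1$ and the 2-rarefactions $R_2$.
The invariant $s$ across a 1-wave, and $r$ across a 2-wave, changes only by the defect.

The middle state of a Riemann problem is determined by
\begin{equation}\label{eq:Z}
Z(\psi_m):=2\psi_m-\psi_l-\psi_r-\Gamma[\psi_m,\psi_l]-\Gamma[\psi_m,\psi_r]=u_r-u_l .
\end{equation}
Since $Z'\ge2$, the two strengths are $C^2$ functions of $(U_l,U_r)$.
The values of $Z$ at $\psi_l$ and $\psi_r$ are the two bounds in \eqref{eq:ord}. Thus a pair is ordered if and only if $\psi_m$ lies between $\psi_l$ and $\psi_r$.

\medskip\noindent\textbf{Approximate solutions.}
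Let $U_0$ be a step function with finitely many jumps, and let $\nu>0$ be small. Put
\[
t_k=k\nu,\qquad\theta_k=1-e^{B(t_{k-1})-B(t_k)}.
\]
We construct a piecewise constant function $U^\nu$ as follows.
At each time $t_k$, $k\ge1$, we multiply $u^\nu$ by $1-\theta_k$.
At every jump at a time $t_k$, $k\ge0$, and at every point where two fronts meet, we solve the Riemann problem by \eqref{eq:Z}. These points are called \emph{events}.
An outgoing rarefaction with $|\sigma|>2\nu$ is split into fronts with $|\sigma|\le\nu$. Every other nonzero wave is a single front.

A shock travels with a speed within $\nu$ of its Rankine--Hugoniot speed.
A rarefaction front travels with a speed strictly between the characteristic speeds on its two sides, so two rarefaction fronts of one family never meet.
As usual \cite[Chapter 7]{Br}, the speeds are chosen so that interactions involve two fronts and occur at distinct times, different from the $t_k$.
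At event times, all quantities mean their limits from the right.

For a front we put $\chi=|\sigma|^3$ if it is a shock, and $\chi=0$ otherwise. We define
\[
\cV(t)=\sum_i|\sigma_i|,\qquad \cS(t)=\sum_i\chi_i,\qquad \cV_0=\cV(0).
\]
Under \eqref{eq:M} we have $\cV_0\lesssim\TV(U_0)$, and under \eqref{eq:range} we have $\TV(U^\nu(t))\lesssim\cV(t)$. We may assume $\cV_0>0$.

\subsection{Results}

The following proposition is stated in the normalized variables.

\begin{proposition}[A priori estimate]\label{prop}
For every $M\ge1$ there is $\varepsilon_0>0$ with the following property.
Let $U_0$ be a step function satisfying \eqref{eq:M}. Suppose that in each interval of length $1/\varepsilon_0$, either the positive or the negative initial waves have total strength at most $\varepsilon_0$.
Then, for every $T>0$ and all small $\nu$, the function $U^\nu$ is defined on $[0,T]$ and satisfies \eqref{eq:range} and $\cV\le2\cV_0$.
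Every limit of $U^\nu$ as $\nu\to0$ is an entropy solution satisfying \eqref{eq:rate} below.
\end{proposition}

\begin{theorem}[Global existence]\label{thm:ex}
For every $M\ge1$ there are $\varepsilon,C>0$, depending only on $M,p,c_0,c_1,\lambda$, such that the following holds.
If $b$ satisfies \eqref{eq:b} and $U_0\in\mathcal A(M,\varepsilon,\alpha)$, then \eqref{eq:p} has a global entropy solution $U$ which satisfies \eqref{eq:range} and
\[
\TV(U(t))\le C\,\TV(U_0),\qquad t\ge0 .
\]
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
The solution in Theorem~\ref{thm:ex} satisfies
\begin{equation}\label{eq:rate}
\|v(t)-\vartheta(H(t))\|_{L^\infty}+\|u(t)\|_{L^\infty}\le C(1+B(t))^{-1/2},\qquad t\ge0,
\end{equation}
with $C$ depending only on $M,p,c_0,c_1,\lambda$. Moreover,
\begin{equation}\label{eq:wave}
\bigl\|v(t)-\phi\bigl(\cdot/\sqrt{H(t)}\bigr)\bigr\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
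\end{equation}
If $v_0-v_\pm$ is integrable on the half-lines $\{\pm x>0\}$, the norm in \eqref{eq:wave} is $O((1+t)^{-(1-\lambda)/2})$.
If $v_+\ne v_-$, then
\[
0<\limsup_{t\to\infty}\,(1+t)^{(1-\lambda)/2}\|u(t)\|_{L^\infty}<\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $U_0\in BV(\R)$ and $\inf v_0>0$. The conclusions of both theorems hold in the following cases.

\noindent{\rm(i)} Every jump of $U_0$ is an ordered pair, and $\alpha\ge\alpha_0$, where $\alpha_0$ depends on $U_0,p,c_0,c_1,\lambda$. This covers every $v_0$ when $u_0$ is continuous.

\noindent{\rm(ii)} $U_0$ is ordered, or is a sufficiently small perturbation of a given ordered function in the norm $\sup|\cdot|+\TV$, and $\alpha\ge1$ is arbitrary. This covers $u_0=0$ with any monotone $v_0$.
\end{corollary}

\begin{remark}
For $b\equiv\alpha$, we have $|H(\alpha\tau)-\tau|\le\alpha^{-2}$. Since $|\vartheta_\tau|\lesssim1/\tau$, estimate \eqref{eq:rate} gives
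\[
\|v(\alpha\tau)-\vartheta(\tau)\|_{L^\infty}\le C\alpha^{-1}\tau^{-1/2}.
\]
By Corollary~\ref{cor}(i), Darcy's law is thus justified in the uniform norm, with a first-order error, for arbitrarily large discontinuous densities.
\end{remark}

\begin{remark}
Compared with \cite{FS}, we need no continuity of $b$, no condition on $g'$, no smallness of the wave strength, and no smoothness or integrability of the data.
On the other hand, we use $p''>0$, and our rate for $v$ is slower than the rate in \cite{FS} for small smooth localized perturbations.
We do not treat uniqueness, the case $\lambda=1$, or initial jumps which produce two large shocks or two large rarefactions.
\end{remark}

\section{Auxiliary functions and asymptotic profiles}\label{sec:3}

\subsection{Auxiliary functions}

\begin{lemma}\label{lem:aux}
Under \eqref{eq:ell},
\[
g\asymp\ell,\qquad h\lesssim\ell,\qquad 1+H\asymp(1+t)\ell,\qquad 1+B\asymp(1+t)/\ell .
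\]
Moreover, $0\le B(t')-B(t)\le\log16$ implies $t'-t\lesssim\ell(t)$.
\end{lemma}

\begin{proof}
For $y\ge0$ we have $\ell(t)\le\ell(t+\ell(t)y)\le\ell(t)(1+y)^\lambda$. Hence
\[
c_0y(1+y)^{-\lambda}\le B(t+\ell(t)y)-B(t)\le c_1y .
\]
This proves $g\asymp\ell$ and the last assertion.
Since $B(t)-B(s)\ge c_0(t-s)/\ell(t)$, we have $h\le\ell/c_0$.
If $t\ge1$ and $t-\ell(t)/4\le s\le t$, then $s\ge t/2$, and so $B(t)-B(s)\le c_1/2$. Thus $h\asymp\ell$ for $t\ge1$, which gives the estimate of $H$.
Finally, $(s/t)^\lambda\ell(t)\le\ell(s)\le\ell(t)$ for $s\le t$, and therefore $B\asymp t/\ell$.
\end{proof}

We put $\kappa(t)=(1+B(t))^{-1/2}$. Lemma~\ref{lem:aux} yields
\begin{equation}\label{eq:kappa}
(1+H)^{-1/2}\asymp\frac\kappa\ell,\qquad
\frac1{1+t}\asymp\frac{\kappa^2}\ell,\qquad
\int_t^\infty\frac{\kappa^k}\ell\,ds\lesssim\kappa(t)^{k-2}\quad(k=3,4,5).
\end{equation}
It also gives $1+t\lesssim(1+B)^{1/(1-\lambda)}$. In particular, $e^{-B}$ decays faster than any power of $1+t$, uniformly in $\alpha$.

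\subsection{Asymptotic profiles}

We use the following standard facts on the uniformly parabolic equation \eqref{eq:diff}; see \cite{LSU}.
A datum with values in \eqref{eq:range} has a unique bounded solution. Its range and its total variation do not increase, and $|\partial_x^k\vartheta|\le C_k\tau^{-k/2}$.
If the datum satisfies $|\partial_x^k\vartheta(0)|\le C_k'L^{-k}$ for all $k\ge1$, then scaling and the Schauder estimates give $|\partial_x^k\vartheta|\le C_k''(L^2+\tau)^{-k/2}$, with $C_k''$ independent of $L$.

\begin{lemma}\label{lem:par}
Two solutions of \eqref{eq:diff} with values in \eqref{eq:range} satisfy
\[
\|\vartheta_1(\tau)-\vartheta_2(\tau)\|_{L^\infty}\lesssim
\sup_y\frac1{\sqrt\tau}\int_y^{y+\sqrt\tau}|\vartheta_1(x,0)-\vartheta_2(x,0)|\,dx .
\]
\end{lemma}

\begin{proof}
By scaling, it suffices to estimate the difference at time $1$.
The difference $w$ solves $w_\tau=(aw)_{xx}$ with $a\asymp1$. Hence $|w|_\tau\le(a|w|)_{xx}$.
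Testing with $\exp(-\sqrt{1+(x-y)^2})$, we bound the $L^1$ norm of $w(\tau)$ on any unit interval, for $\tau\le1$, by the right-hand side.
For $\tau\ge1/2$, the coefficient $a_x$ is bounded. The local $L^1$--$L^\infty$ estimate for $w_\tau=(aw_x+a_xw)_x$ finishes the proof.
\end{proof}

Let $U_0$ be a step function satisfying \eqref{eq:M}.
Let $(v_L,u_L)=U_0*\varrho_L$, where $\varrho_L$ is an even mollifier supported in $[-L,L]$ and $L\ge1$.
Let $\wt\vartheta$ solve \eqref{eq:diff} with datum $v_L+g(0)u_L'$. We define $\wt U=(\wt v,\wt u)$ by
\[
\wt v=\wt\vartheta-ge^{-B}u_L',\qquad
\wt u=-h\,p(\wt\vartheta)_x+e^{-B}u_L,
\]
where $\wt\vartheta$ is evaluated at $\tau=H(t)$. Then $\wt U(0)=(v_L,u_L)$, and \eqref{eq:gh} gives
\begin{equation}\label{eq:tilde}
\wt v_t=\wt u_x,\qquad \wt u_t+p(\wt v)_x+b\wt u=R_x,\qquad
R:=p(\wt v)-p(\wt\vartheta)-h^2p(\wt\vartheta)_\tau .
\end{equation}
No derivative of $b$ appears here.

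\begin{lemma}\label{lem:profile}
For large $L$, both $\wt\vartheta$ and $\wt v$ take values in $[2/(3M),3M/2]$.
Moreover, $\sup_{x,t}\ell|\wt v_t|\to0$ as $L\to\infty$, uniformly in $\alpha$, $b$ and $U_0$.
With constants which also depend on $L$,
\begin{gather}
|\wt U_x|+|\wt v_t|+|\wt u_t+b\wt u|\lesssim\kappa/\ell,\qquad |\wt v_t|\lesssim(1+t)^{-1},\label{eq:slow}\\
|\wt v-\vartheta(H)|+|\wt u|\lesssim\kappa,\label{eq:close}\\
\|R\|_{L^2}^2\lesssim\ell\kappa^3,\qquad\|R_x\|_{L^2}^2\lesssim\kappa^5/\ell .\label{eq:R}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $|u_L'|\lesssim1/L$. Next,
\[
\ell|\wt v_t|\lesssim\frac{\ell^2}{L^2+H}+\frac1L,
\]
with a constant independent of $L$. The first term is bounded both by $C(1+B)^{-1}$ and by $CL^{-2}(1+B)^{2/(1-\lambda)}$. This proves the second claim.

Estimate \eqref{eq:slow} follows from the derivative bounds and \eqref{eq:kappa}. So does \eqref{eq:close}, if we apply Lemma~\ref{lem:par} and use $\|\wt\vartheta(0)-v_0\|_{L^1}\lesssim1$.
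Integration by parts gives
\[
\|\partial_x^k\wt\vartheta\|_{L^2}^2\le\|\wt\vartheta_x\|_{L^1}\|\partial_x^{2k-1}\wt\vartheta\|_{L^\infty}\lesssim(1+\tau)^{1/2-k},\qquad k\ge1 .
\]
Hence $h^2p(\wt\vartheta)_\tau$ and its $x$-derivative have squared norms bounded by $C\ell^4(1+H)^{-3/2}$ and $C\ell^4(1+H)^{-5/2}$, respectively.
Since $\|p(\wt v)-p(\wt\vartheta)\|_{H^1}\lesssim\ell e^{-B}$, we obtain \eqref{eq:R}.
\end{proof}

\section{Energy estimates}\label{sec:4}

In this section $U$ is an entropy solution on $[0,T]$ with the step datum $U_0$.
We assume that it satisfies \eqref{eq:range} and equals $(v_\pm,u_\pm e^{-B})$ for large $\pm x$.
We also assume that the time marginal of $\mu$ has a bounded density $D(t)$. No smallness is needed.

We write $\|\cdot\|=\|\cdot\|_{L^2}$ and $f(v|\bar v)=f(v)-f(\bar v)-f'(\bar v)(v-\bar v)$. Put
\[
w=v-\wt v,\qquad z=u-\wt u,\qquad
E(t)=\int\Bigl(\frac12z^2+P(v|\wt v)\Bigr)dx\asymp\|w\|^2+\|z\|^2 .
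\]

\begin{lemma}\label{lem:energy}
The number $L$ can be fixed, depending only on $M,p,c_0,c_1,\lambda$, so that
\[
\frac{E(t)}{\ell(t)}+\int_t^T\frac{D}{\ell}\,ds\lesssim\kappa(t)^2,\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
From \eqref{eq:p}, \eqref{eq:mu} and \eqref{eq:tilde}, we obtain the relative entropy identity
\begin{equation}\label{eq:E}
E'+D+b\|z\|^2=-\int\wt v_t\,p(v|\wt v)\,dx-\int R_xz\,dx .
\end{equation}
Write $v_0-v_L=(k_L*v_0)'$, where $k_L$ is odd, bounded and supported in $[-L,L]$.
The functions $k_L*v_0$ and $U_0-\wt U(0)$ are bounded in $L^1\cap L^\infty$ in terms of $L$ and $M$.
The function $V=k_L*v_0+\int_0^tz\,ds$ lies in $L^2(\R)$ and satisfies $V_x=w$ and $V_t=z$. Using $1+g'=bg$, we find
\begin{equation}\label{eq:V}
\frac d{dt}\int\Bigl(gVz+\frac12V^2\Bigr)dx
=g\|z\|^2+g\int w\bigl(p(v)-p(\wt v)\bigr)dx+g\int wR\,dx .
\end{equation}
The middle term is at most $-C^{-1}\ell\|w\|^2$. Define
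\[
\mathcal L=A\ell^2E+\int\Bigl(gVz+\frac12V^2\Bigr)dx .
\]
First choose $A$ so large that $\mathcal L\ge\frac23A\ell^2E$ and $A\ell^2b\ge2g$. This choice does not depend on $L$.
Then use Lemma~\ref{lem:profile} to choose $L$ so large that the term containing $\wt v_t$ is absorbed by the middle term of \eqref{eq:V}.
Young's inequality and \eqref{eq:R} give
\[
\mathcal L'\le2A\ell\ell'E-C^{-1}\ell E+C\ell^2\kappa^3 .
\]
Since $\ell'\ge0$ and $3\mathcal L\ge2A\ell^2E$, it follows that
\[
(\ell^{-3}\mathcal L)'+C^{-1}\ell^{-2}E\le C\kappa^3/\ell .
\]
By \eqref{eq:kappa}, we conclude that $E/\ell+\int_0^t\ell^{-2}E\,ds\lesssim1$.

On the other hand, \eqref{eq:E}, \eqref{eq:slow} and \eqref{eq:R} yield
\begin{equation}\label{eq:E2}
E'+D\le\frac{CE}{1+t}+C\kappa^5 .
\end{equation}
For $t\ge1$, there is $t'\in[t/2,t]$ with $E(t')\lesssim\ell(t)^2/t\lesssim\ell(t)\kappa(t)^2$.
Gronwall's inequality on $[t',t]$ gives $E(t)\lesssim\ell\kappa^2+t\kappa^5\lesssim\ell\kappa^2$. For $t\le1$ this bound is already known.
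Finally, we divide \eqref{eq:E2} by $\ell$, integrate over $[t,T]$, and use $\ell'\ge0$ and \eqref{eq:kappa}. This gives the estimate of $D$.
\end{proof}

From now on $L$ is fixed.

\section{Variation estimates}\label{sec:5}

\subsection{Interactions and consistency}

Consider an interaction of two fronts with strengths $\sigma,\sigma'$, whose states satisfy \eqref{eq:range}.
Let $a_i$ be the sum of the signed incoming strengths in the $i$-th family.
The outgoing strengths have the form $a_1+\zeta$ and $a_2-\zeta$.
The next lemma does not require the waves to be weak.

\begin{lemma}\label{lem:int}
{\rm(i)} If the families are different, both waves keep their signs, and
\[
|\zeta|\lesssim I:=\chi|\sigma'|+|\sigma|\chi' .
\]
If an $R_1$ of strength $\rho$ crosses an $S_2$ of strength $\sigma$, its new strength $\rho'$ satisfies $\rho\le(1+C\sigma)\rho'$.

\noindent{\rm(ii)} If both fronts are shocks of one family, the outgoing waves have their sign, the total strength is unchanged, and
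\[
0\le\zeta\lesssim J:=|\sigma\sigma'|(|\sigma|+|\sigma'|).
\]

\noindent{\rm(iii)} If $\sigma$ is a shock and $\sigma'$ is a rarefaction of the same family, then $|\zeta|\lesssim\sigma^2m$, where $m:=\min(|\sigma|,|\sigma'|)$.

\noindent{\rm(iv)} At time $t_k$, a front of strength $\sigma$ produces two waves with the sign of $\sigma$ and total strength $|\sigma|$. The wave of the other family has size at most $C\theta_k|\sigma|$.
\end{lemma}

\begin{proof}
Let $\Gamma^{\rm in}$ be the sum of the incoming defects, and let $\Gamma^0$ be the sum of the outgoing defects computed with $\zeta=0$.
By \eqref{eq:curves} and \eqref{eq:Z},
\[
Z(\psi_m)-Z(\psi_l+a_1)=\Gamma^0-\Gamma^{\rm in}.
\]
Thus $\zeta$ lies between $0$ and $(\Gamma^0-\Gamma^{\rm in})/2$. All values of $\psi$ involved lie in a fixed compact interval.

In case (i), $\Gamma^0$ is obtained from $\Gamma^{\rm in}$ by translating the interval of each shock by the strength of the other wave. This gives the bound on $\zeta$.
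If $\psi_0$ is the incoming middle value, then
\[
Z(\psi_m)-Z(\psi_l)=2a_1+\Gamma[\psi_l,\psi_r]-\Gamma[\psi_l,\psi_0]-\Gamma[\psi_r,\psi_0].
\]
Since $\psi_r=\psi_0+a_1$ and $\Gamma$ is monotone, this has the sign of $a_1$. The second family is symmetric.
For the last claim of (i), we use
\[
2(\rho'-\rho)=\Gamma[\psi_l+\rho',\psi_0+\rho]-\Gamma[\psi_l,\psi_0]
\ge\Gamma[\psi_l+\rho',\psi_0]-\Gamma[\psi_l,\psi_0]\ge-C\sigma^2\rho' .
\]

In case (ii), superadditivity and the formula $\Gamma=k(a,a')(a'-a)_+^3$ give $0\le\Gamma^0-\Gamma^{\rm in}\lesssim J$.
Also $Z(\max(\psi_l,\psi_r))>0>u_r-u_l$. Hence $\psi_m$ lies between $\psi_l$ and $\psi_r$.

In case (iii), $\Gamma^0$ is the defect of the interval of the shock with a piece of length $m$ removed.

In case (iv), the two states form an ordered pair, and multiplying $u_r-u_l$ by $1-\theta_k$ preserves \eqref{eq:ord}. The size of the new wave is bounded by $\theta_k|u_r-u_l|/2$, because $Z'\ge2$.
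\end{proof}

\begin{lemma}\label{lem:count}
Suppose that \eqref{eq:range} holds and that $\sum|\zeta|<\infty$ for the interactions before a time $t^*$. Then there are only finitely many such interactions.
\end{lemma}

\begin{proof}
It suffices to work between two consecutive times $t_k$.
The sum of $(|\sigma|-\nu)_+$ over the rarefaction fronts increases by at most $2|\zeta|$ at an interaction, and it decreases by more than $\nu$ at a splitting.
So there are finitely many splittings. If the interactions accumulate at a time $t'$, the number of fronts is therefore constant shortly before $t'$.

Label their positions $x_1\le\dots\le x_n$. Each interaction then leaves a 1-front and a 2-front, in this order.
Take a maximal block $j,\dots,j'$, with $j<j'$, in which every two neighbors interact infinitely often. Then $x_{j'}-x_j\to0$ as $t\to t'$.
Near $t'$, however, $x_j$ is a 1-front and $x_{j'}$ is a 2-front. Hence $x_{j'}-x_j$ is strictly increasing, which is a contradiction.
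\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $U^\nu$ satisfies \eqref{eq:range} and $\cV\le2\cV_0$ on $[0,T_\nu)$, where $T_\nu\to T^*<\infty$ along a sequence $\nu\to0$.
Then a subsequence converges in $L^1_{\rm loc}(\R)$, uniformly in time, to an entropy solution on $[0,T^*]$.
Along this subsequence, for $t<T_\nu$ and for intervals $I$ of length at most $C\ell(t)$,
\begin{equation}\label{eq:approx}
\frac1{\ell(t)}\int_I|U^\nu-\wt U|^2(x,t)\,dx+\int_t^{T_\nu}\frac{\cS}{\ell}\,ds\lesssim\kappa(t)^2+o(1),
\end{equation}
where $o(1)$ is uniform in $I$ and $t$.
\end{lemma}

\begin{proof}
Extend $U^\nu$ as a constant in time after $T_\nu$. The variation is bounded, and on bounded intervals $\|U^\nu(t)-U^\nu(t')\|_{L^1}=O(|t-t'|+\nu)$.
Helly's theorem gives a limit $U$. Outside a fixed interval, $U^\nu=(v_\pm,u_\pm e^{-B})+O(\nu)$.

The error in the Rankine--Hugoniot conditions on a front is $O(\nu|\sigma|)$. Also $\theta_k=B(t_k)-B(t_{k-1})+O(\nu^2)$, so $\sum_k\theta_ku^\nu(t_k-)\delta_{t_k}\to bu$ in distributions. Thus $U$ solves \eqref{eq:p}.
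In the same way, the energy lost at the times $t_k$ converges to $bu^2$.

Consequently, the energy dissipation $\mu^\nu$ carried by the fronts converges weakly to $\mu$.
Since $p''>0$, its rate on a front is at least $C^{-1}\chi-C\nu|\sigma|$. The absolute value of this rate is at most $C|\sigma|$.
Hence $\mu\ge0$, its time marginal has a bounded density $D$, and
\[
\int_t^{T_\nu}\frac\cS\ell\,ds\le C\int_{\min(t,T^*)}^{T^*}\frac D\ell\,ds+o(1).
\]
Now \eqref{eq:approx} follows from Lemma~\ref{lem:energy}.
\end{proof}

\subsection{Finite-time estimates for large waves}

We fix $\hat c$ larger than all front speeds allowed by \eqref{eq:range}.

\begin{lemma}\label{lem:finite}
For every $T>0$ there is $C_T$ such that the following holds.
If $U_0$ is as in Proposition~\ref{prop} and $\varepsilon_0$ is small, depending on $T$, then $U^\nu$ is defined on $[0,T]$ and satisfies \eqref{eq:range} and
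\[
\cV(t)\le(1+C_T\varepsilon_0)\cV_0 .
\]
Moreover, at each time $t\le T$ and in each interval of length $2(1+T)$, either the positive or the negative fronts have total strength at most $C_T\varepsilon_0$.
\end{lemma}

\begin{proof}
Put $X=\hat cT+1+T$, and consider the trapezoids
\[
\cT=\{|x-jX|<2X-\hat ct,\ 0\le t\le T\},\qquad j\in\mathbb Z .
\]
Their bases have bounded overlap. Every horizontal interval of length $2(1+T)$ lies in one of them. Fronts may leave a trapezoid, but none enters it.

We take $4X\le1/\varepsilon_0$ and work in one trapezoid. Let $\cV_\cT$ be the total strength of its fronts, and $\cN$ that of its negative fronts.
By the symmetry $(x,u)\mapsto(-x,-u)$, we may assume $\cN(0)\le\varepsilon_0$.
We argue by induction over the events, simultaneously in all trapezoids. The hypotheses are \eqref{eq:range}, $\cV_\cT\le2\cV_\cT(0)$, and $\cN\le\delta_1$, where the small constant $\delta_1$ is chosen below.

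\smallskip\noindent\emph{Step 1: the negative waves.}
Number the fronts from left to right, and let $\psi_i$ be the value of $\psi$ on the left of the $i$-th front. Define
\[
\cG=\sum_{i\in S_1}e^{K_1\psi_i}|\sigma_i|+K_2\sum_{i\in R_2}|\sigma_i|
+K_3\sum_{\substack{i<j\\ i\in S_1\cup R_2,\ j\in S_1}}|\sigma_i\sigma_j| .
\]
We call the first two sums the linear part. We choose $K_1,K_2,K_3$ large in this order, and then $\delta_1$ small. Then $\cG\asymp\cN$.
An interaction changes neither the strengths nor the weights of the other fronts.

By Lemma~\ref{lem:int}, interactions of two positive fronts, or of $R_2$ with $R_1$, change neither $\cG$ nor $\cV$.
In the remaining cases, put $\iota=m$ for a shock and a rarefaction of one family, and $\iota=|\sigma\sigma'|$ otherwise. We claim that
\begin{equation}\label{eq:G}
\Delta\cG\le-C^{-1}\iota .
\end{equation}

\emph{$S_2$ and $S_1$.} Let $\sigma$ be the strength of $S_2$. The size of $S_1$ is multiplied by at most $1+C\sigma$, and its weight by $e^{-K_1\sigma}$. For large $K_1$, the linear part decreases by at least $C^{-1}\iota$. The last sum increases by at most $C\cN\iota$.

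\emph{$S_2$ and $R_2$.} Let their sizes be $a$ and $\rho\le\delta_1$. Then $|\zeta|\le Ca^2\rho\le a/2$. So the negative part of the outgoing 2-wave is at most $(\rho-a/2)_+\le\rho-m/2$. The reflected 1-wave has size at most $Cm$. For large $K_2$, the linear part decreases by at least $m$. The last sum increases by at most $C\cN m$.

\emph{$S_1$ and $R_1$.} Here $|\zeta|\le C\delta_1^2m$. The negative part of the 1-wave decreases by at least $m-|\zeta|$, and its weight does not increase. The reflected wave has size $|\zeta|$. Thus the linear part decreases by at least $C^{-1}m$, and the last sum increases by at most $\cN|\zeta|$.

\emph{$R_2$ and $S_1$, or $S_1$ and $S_1$.} The linear part increases by at most $C(K_1,K_2)\iota$. The last sum loses the term $\iota$ and gains at most $C\cN\iota$. We choose $K_3$ accordingly.

This proves \eqref{eq:G}. At time $t_k$, Lemma~\ref{lem:int}(iv) gives $\Delta\cG\le C\theta_k\cG$. When a negative front leaves $\cT$, the functional $\cG$ decreases by at least $C^{-1}|\sigma|$. Gronwall's inequality now yields
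\begin{equation}\label{eq:N}
\cN(t)+\sum\iota+(\text{total negative strength which has left }\cT)\le C_T\varepsilon_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the variation and the range.}
In the cases covered by \eqref{eq:G}, Lemma~\ref{lem:int} gives
\[
\Delta\cV\le2|\zeta|\lesssim\max(|\sigma|,|\sigma'|)\,\iota\lesssim\cV_\cT(0)\,\iota .
\]
No other event changes $\cV$. So the variation produced in $\cT$ is at most $C_T\varepsilon_0\cV_\cT(0)$. Summing over the trapezoids gives the bound for $\cV$.

At a given time, $\psi$ exceeds its value at the right side of $\cT$ by at most $\cN$. That boundary value increases only when a negative front leaves, and then by its size.
By \eqref{eq:N}, we have $\psi\le\Phi(M)+C_T\varepsilon_0$. The left side gives $\psi\ge\Phi(1/M)-C_T\varepsilon_0$ in the same way.
For small $\varepsilon_0$, all the induction hypotheses are recovered.

\smallskip\noindent\emph{Step 3: the number of fronts.}
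It remains to bound $\sum|\zeta|$ for the interactions of positive fronts. Put
\[
\cY=\sum_{i\in S_2}\int_{\psi_i}^{\psi_i+\sigma_i}e^{-K_4\xi}\,d\xi .
\]
When two 2-shocks merge, $\cY$ decreases by at least $C^{-1}\zeta$. When an $R_1$ of strength $\rho$ crosses an $S_2$ of strength $\sigma$,
\[
\Delta\cY=e^{-K_4\psi_l}\bigl(e^{-K_4\sigma}f(\rho)-f(\rho')\bigr),\qquad f(\rho)=\int_0^\rho e^{-K_4\xi}d\xi .
\]
Concavity and Lemma~\ref{lem:int}(i) give $f(\rho')\ge f(\rho)/(1+C\sigma)$. For large $K_4$, we obtain $\Delta\cY\le-C^{-1}\rho\sigma\le-C^{-1}|\zeta|$.
In the cases covered by \eqref{eq:G}, both $\Delta\cY$ and $|\zeta|$ are at most $C\iota$. At time $t_k$, we have $\Delta\cY\le C\theta_k$.

Hence $\sum|\zeta|\le C_T$ in each trapezoid. Only finitely many trapezoids contain fronts, so Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Estimates for weak shocks}

We measure the distance from the profile by
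\[
d(t)=\max\bigl\{\|r(U^\nu)-r(\wt U)\|_{L^\infty},\ \|s(U^\nu)-s(\wt U)\|_{L^\infty}\bigr\}.
\]
In this subsection and the next, we assume that on an interval $[t_*,T_\nu)\subset[0,T]$
\begin{equation}\label{eq:H}
d(t)\le\delta,\qquad\cV(t)\le2\cV_0,
\end{equation}
where $\delta$ is small. Then \eqref{eq:range} holds. Since $\wt U$ is continuous, every front has $|\sigma|\le2d(t)$.
The constants $C$ do not depend on $\delta$, and $\cV_0$ may be large.
The following lemma is the precise form of \eqref{eq:idea}.

\begin{lemma}\label{lem:F}
If $\delta$ is small, then for $t_*\le t<t'<T_\nu$,
\begin{gather}
\sum_{\text{interactions in }(t,t']}\bigl(|\zeta|+|\Delta\cS|\bigr)\lesssim1+B(t')-B(t),\label{eq:sum}\\
\cV(t)\le\cV(t_*)+C\cV_0\Bigl(\delta^2+\int_{t_*}^t\frac\cS\ell\,ds\Bigr)+C_T\nu .\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Define
\[
\cQ=\sum\bigl(\chi_i|\sigma_j|+|\sigma_i|\chi_j\bigr),\qquad
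\cF=\cV+K\cQ-4K\cV_0\cS,
\]
where the sum runs over all pairs of a 2-front $i$ lying to the left of a 1-front $j$. We choose $K$ large, and then $\delta$ small.
Since $\cQ\le\cV\cS$ and $\cS\le4\delta^2\cV$, we have
\begin{equation}\label{eq:FV}
|\cF-\cV|\lesssim\delta^2\cV_0 .
\end{equation}
We go through the cases of Lemma~\ref{lem:int}.

In case (i), $\Delta\cV\le CI$ and $|\Delta\cS|\le C\delta^2I$. The pair itself disappears from $\cQ$, so
\[
\Delta\cQ\le-I+CI(\cS+\delta^2\cV)\le-I/2 .
\]
Hence $\Delta\cF\le-I$.

In case (ii), $\Delta\cV=0$. Also
\[
\Delta\cS=(|\sigma|+|\sigma'|-\zeta)^3-|\sigma|^3-|\sigma'|^3\in[2J,3J].
\]
The reflected wave is a rarefaction, so $\Delta\cQ\le3J\cV+CJ\cS\le7\cV_0J$. Hence $\Delta\cF\le-K\cV_0J$.

In case (iii), $\Delta\cV\le-m$, while $|\Delta\cS|$ and $\Delta\cQ$ are at most $C\delta^2m$. Hence $\Delta\cF\le-m/2$.

Since $\cV_0\lesssim1$, every interaction therefore satisfies
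\begin{equation}\label{eq:F1}
\Delta\cF\le-C^{-1}\cV_0\bigl(|\zeta|+|\Delta\cS|\bigr).
\end{equation}

At time $t_k$, the total strength $\cV$ is unchanged. Each existing shock loses at most a fraction $C\theta_k$ of its strength, and the new waves have total strength at most $C\theta_k\cV$.
New shocks come only from rarefaction fronts, so they contribute at most $C\theta_k\nu^2\cV$ to $\cS$. Thus
\begin{equation}\label{eq:F2}
\Delta\cF\le C\cV_0\theta_k\bigl(\cS(t_k-)+\nu^2\bigr).
\end{equation}
Estimate \eqref{eq:sum} follows from \eqref{eq:FV}--\eqref{eq:F2} and $\cS\lesssim1$.
By \eqref{eq:sum}, the oscillations of $\cS$ on the intervals $(t_{k-1},t_k)$ have a sum bounded by $C_T$. Therefore
\[
\sum_{t_*<t_k\le t}\theta_k\cS(t_k-)\le C\int_{t_*}^t\frac\cS\ell\,ds+C_T\nu .
\]
Summing \eqref{eq:F1} and \eqref{eq:F2} once more gives \eqref{eq:key}.
\end{proof}

By \eqref{eq:sum} and Lemma~\ref{lem:count}, interactions cannot accumulate while \eqref{eq:H} holds.

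\subsection{Pointwise estimates}

We now show that the shocks stay weak. We work along a sequence for which \eqref{eq:approx} holds.

\begin{lemma}\label{lem:point}
Let $t_*\le\tau_1<\tau_2<T_\nu$ with $B(\tau_2)-B(\tau_1)\le\log16$, and put $d_*=\sup_{[\tau_1,\tau_2]}d$. Then
\[
d(\tau_2)\le e^{-(B(\tau_2)-B(\tau_1))/2}d(\tau_1)+C\bigl(d_*^{3/2}+\kappa(\tau_1)\bigr)+o(1),
\]
where $o(1)$ is uniform in $\tau_1$ and $\tau_2$.
\end{lemma}

\begin{proof}
We write $\ell=\ell(\tau_1)$ and $\kappa=\kappa(\tau_1)$. Lemma~\ref{lem:aux} gives $\tau_2-\tau_1\lesssim\ell$.
We may assume that $\tau_1$ and $\tau_2$ are not event times. Fix a point $(x,\tau_2)$ which is not on a front, and put
\[
(v_*,u_*)=\wt U(x,\tau_1),\qquad
U_*(t)=(v_*,u_*(t)),\qquad u_*(t)=u_*\prod_{\tau_1<t_k\le t}(1-\theta_k).
\]
Define
\[
\eta_*=\tfrac12(u^\nu-u_*(t))^2+P(v^\nu|v_*),\qquad
q_*=(p(v^\nu)-p(v_*))(u^\nu-u_*(t)).
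\]
After enlarging $\hat c$, we have $|q_*|\le\hat c\eta_*$.

By \eqref{eq:slow}, $|\wt U-U_*|\lesssim\kappa+\nu$ in the triangle $|y-x|\le\hat c(\tau_2-t)$, $t\ge\tau_1$. In this triangle, the functions
\[
\rho=r(U^\nu)-r(U_*),\qquad\varsigma=s(U^\nu)-s(U_*)
\]
are therefore bounded by $d_1:=d_*+C(\kappa+\nu)$. On its base, $|\rho|\le d(\tau_1)+C\kappa$, and \eqref{eq:approx} gives
\begin{equation}\label{eq:base}
\int_{\rm base}\eta_*\,dy\lesssim\ell\kappa^2+o(1).
\end{equation}
At time $t_k$, the value $\rho$ of a given state is replaced by $(1-\theta_k/2)\rho+\theta_k\varsigma/2$.
We estimate $\rho(x,\tau_2)$ from above.

\smallskip\noindent\emph{Step 1: a backward path.}
Starting from $(x,\tau_2)$, we construct a polygonal path $\gamma$ backward in time. It carries one of the states of $U^\nu$ adjacent to it.
The path moves with speed $-c(v_*)$, crossing 2-fronts, until it meets a 1-front. It then follows that front back to its starting point, carrying the state on the side from which it arrived.

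Suppose that the path reaches an event. Let $U_l,U_m,U_r$ be the states of the Riemann solution there. The carried state is $U_l$, $U_m$, or an interior state of a 1-rarefaction fan.
In the last case we replace it by $U_m$. This does not change $s$ and does not decrease $r$.
Next, we replace $U_m$ by the state to the right of all incoming fronts, and $U_l$ by the state just to the right of the incoming 2-fronts. If there is no incoming 2-front, the latter is the leftmost incoming state.
The path continues along the adjacent incoming 1-front, or with speed $-c(v_*)$ if there is none.

We have $\dot\gamma=-c(v_*)+O(d_1)$. Let $\rho_\gamma,\varsigma_\gamma$ be the values at the carried state.
For a point $y$ of the path, let $f(y)$ be the total strength of the incoming and outgoing 2-fronts at $y$.
Apart from the damping and the replacement inside a fan, the carried state changes only across 2-fronts.
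By \eqref{eq:curves}, such a change alters $\varsigma_\gamma$ by at most $Cf(y)$, and $\rho_\gamma$ by at most $C(d_*^2+\nu)f(y)$. The term $\nu$ arises when an incoming 2-front is crossed at a time $t_k$.

We claim that $\sum_yf(y)\lesssim1$. Consider the total strength of the 2-fronts to the left of $\gamma$, forward in time.
It decreases by the incoming part of $f(y)$ at each point $y$ of the path.
It increases by at most $|\zeta|$ at an interaction, and by at most $C\theta_k\cV$ at time $t_k$.
The outgoing part of $f(y)$ exceeds the incoming part by at most the same amounts. So the claim follows from \eqref{eq:H} and \eqref{eq:sum}.

Consequently,
\[
\rho(x,\tau_2)\le\prod_k\Bigl(1-\frac{\theta_k}2\Bigr)\bigl(d(\tau_1)+C\kappa\bigr)
+\frac12\sum_k\theta_k|\varsigma_\gamma(t_k-)|+C(d_*^2+\nu),
\]
where $\tau_1<t_k\le\tau_2$. The product is at most $e^{-(B(\tau_2)-B(\tau_1))/2}+C\nu$.
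By the claim, the oscillations of $\varsigma_\gamma$ on the intervals $(t_{k-1},t_k)$ have a bounded sum. Hence
\begin{equation}\label{eq:riem}
\sum_k\theta_k|\varsigma_\gamma(t_k-)|\lesssim\frac1\ell\int_{\tau_1}^{\tau_2}|\varsigma_\gamma|\,dt+\nu
\lesssim\Bigl(\frac1\ell\int_{\tau_1}^{\tau_2}\varsigma_\gamma^2\,dt\Bigr)^{1/2}+\nu .
\end{equation}

\smallskip\noindent\emph{Step 2: the energy flux through the path.}
We integrate the balance law for $\eta_*$ over the part of the triangle to the left of $\gamma$.
Each front produces $\eta_*$ at a rate at most $C\nu|\sigma|$. The damping steps decrease $\eta_*$, and nothing enters through the left side of the triangle. Thus
\[
\int_{\tau_1}^{\tau_2}(q_*-\dot\gamma\eta_*)(\gamma(t)-,t)\,dt\le\int_{\rm base}\eta_*\,dy+o(1).
\]
Taylor expansion gives
\[
q_*-\dot\gamma\eta_*=\tfrac12c(v_*)\varsigma^2+O(d_1^3).
\]
The left trace and the carried state are separated by at most one 1-front, so their values of $\varsigma$ differ by $O(d_*^3)$.
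By \eqref{eq:base}, we obtain
\[
\frac1\ell\int_{\tau_1}^{\tau_2}\varsigma_\gamma^2\,dt\lesssim\kappa^2+d_1^3+o(1).
\]
Inserting this into \eqref{eq:riem} proves the required upper bound for $\rho(x,\tau_2)$.

For the lower bound, we replace the interior states of fans by $U_l$ instead of $U_m$. The estimate of $\varsigma(x,\tau_2)$ is symmetric.
Since $|\wt U-U_*|\lesssim\kappa+\nu$, the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\delta$ be small, and define $t_*$ by $\kappa(t_*)=\delta^{3/2}$.
By Lemma~\ref{lem:aux}, $t_*+1\le T_*$, where $T_*$ is independent of $\alpha$ and $b$.
We choose $\varepsilon_0$ so that Lemma~\ref{lem:finite} applies on $[0,T_*]$ with $C_{T_*}\varepsilon_0\le\delta^{3/2}$.
It suffices to argue along subsequences given by Lemma~\ref{lem:limit}.

\smallskip\noindent\emph{Step 1: the shocks are weak at time $t_*$.}
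Fix $x$, and put $\ell=\ell(t_*)$. By \eqref{eq:approx} and \eqref{eq:slow}, there are points $x'\in(x-\ell,x)$ and $x''\in(x,x+\ell)$ at which $U^\nu(t_*)$ differs from $\wt U(x,t_*)$ by at most $C\delta^{3/2}+o(1)$.
By Lemma~\ref{lem:finite}, the total strength of the fronts between $x'$ and $x''$ is at most
\[
|\psi(x'')-\psi(x')|+2\delta^{3/2}\lesssim\delta^{3/2}+o(1).
\]
Therefore
\[
d(t_*)\lesssim\delta^{3/2}+o(1),\qquad\cV(t_*)\le(1+\delta^{3/2})\cV_0 .
\]
In particular, \eqref{eq:H} holds just after $t_*$.

\smallskip\noindent\emph{Step 2: continuation.}
Fix $T>t_*$. Let $T_\nu\le T$ be the largest time such that \eqref{eq:H} holds on $[t_*,T_\nu)$.
From \eqref{eq:key} and \eqref{eq:approx}, we obtain
\[
\cV\le(1+C\delta^{3/2})\cV_0+o(1)\qquad\text{on }[t_*,T_\nu).
\]
For $\tau_2$ in this interval, apply Lemma~\ref{lem:point} with $B(\tau_1)=\max\{B(t_*),B(\tau_2)-\log16\}$. Taking suprema over the interval gives
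\[
\sup d\le\max\bigl\{d(t_*),\tfrac14\sup d\bigr\}+C\delta^{3/2}+o(1).
\]
Hence $\sup d\lesssim\delta^{3/2}+o(1)$.

An event at time $T_\nu$ multiplies $d$ by at most a constant, up to an error $O(\nu)$. It multiplies $\cV$ by at most $1+C\delta^2$.
If $\delta$ is fixed small enough and $\nu$ is small, then \eqref{eq:H} persists beyond $T_\nu$. Therefore $T_\nu=T$.

\smallskip\noindent\emph{Step 3: decay.}
Take a subsequence which converges on every bounded time interval to an entropy solution $U$. Put
\[
m_n=\limsup_{\nu\to0}\ \sup\{d(t):n\log16\le B(t)-B(t_*)\le(n+1)\log16\}.
\]
For $n\ge1$, Lemma~\ref{lem:point} yields
\[
m_n\le\tfrac14m_{n-1}+C\delta^{1/2}(m_{n-1}+m_n)+Cn^{-1/2}.
\]
For small $\delta$, this implies $m_n\le\frac12m_{n-1}+Cn^{-1/2}$. Hence $m_n\lesssim(1+n)^{-1/2}$.
Since $\delta$ is now fixed, we obtain $\|U(t)-\wt U(t)\|_{L^\infty}\lesssim\kappa(t)$ for $t\ge t_*$. The same bound holds for $t\le t_*$, because $U$ is bounded.
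Together with \eqref{eq:close}, this proves \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ex} and~\ref{thm:main}]
Let $U_0\in\mathcal A(M,\varepsilon,\alpha)$. We approximate $U_0$ uniformly by step functions $U_0^n$, whose values are the values of $U_0$ at finitely many points $x_j$ with mesh at most one.
These functions satisfy \eqref{eq:M}, and $\TV(U^n_0)\le\TV(U_0)$.

On an interval $I$ of length $1/\varepsilon$, write $U_0=U^I+W$. The Riemann problems between the states $U^I(x_{j-1})$ and $U^I(x_j)$ produce waves of one sign only.
The strengths are $C^2$ functions of the two states and vanish when the states coincide. Adding $W$ therefore changes them by at most
\[
C|W(x_j)-W(x_{j-1})|+C\sup_I|W|\;|U^I(x_j)-U^I(x_{j-1})| .
\]
The sum over $j$ is at most $C\varepsilon$. Hence Proposition~\ref{prop} applies to $U^n_0$ if $\varepsilon$ is small.

The resulting solutions have uniformly bounded variation, and they are uniformly Lipschitz in time with values in $L^1_{\rm loc}$. A subsequence converges to an entropy solution with datum $U_0$.
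The corresponding solutions of \eqref{eq:diff} converge uniformly, by Lemma~\ref{lem:par}. All bounds pass to the limit. This proves Theorem~\ref{thm:ex} and \eqref{eq:rate}.

Next, apply Lemma~\ref{lem:par} to $\vartheta$ and $\phi(x/\sqrt\tau)$. The difference of their data is bounded and tends to zero at infinity, so their difference tends to zero uniformly. It is $O(\tau^{-1/2})$ when the difference of the data is integrable.
For fixed $\alpha$, the functions $1+B$ and $1+H$ are comparable to $(1+t)^{1-\lambda}$ and $(1+t)^{1+\lambda}$, respectively. This gives \eqref{eq:wave} and the stated rates.

Finally, let $v_+\ne v_-$. By \eqref{eq:wave},
\[
\int_0^{\sqrt{H(t)}}(v(x,t)-v_0(x))\,dx=\sqrt{H(t)}\Bigl(\int_0^1(\phi-v_+)\,d\xi+o(1)\Bigr),
\]
and the integral of $\phi-v_+$ is not zero. Since $v_t=u_x$, the left-hand side is bounded in absolute value by $2\int_0^t\|u\|_{L^\infty}ds$.
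If $\|u(t)\|_{L^\infty}=o(t^{-(1-\lambda)/2})$, this bound is $o(\sqrt{H(t)})$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $M$ so that \eqref{eq:M} holds, and let $\varepsilon$ be given by Theorem~\ref{thm:ex}.
In case (ii), we take $U^I$ to be the restriction of the given ordered function.

In case (i), there is $l>0$ such that every interval $I$ of length at most $l$ carries variation at most $\varepsilon/2$, apart from at most one jump.
Let $U^I$ be the step function with the two states of that jump, or a constant value of $U_0$ on $I$ if there is no such jump. Then $U^I$ is ordered.
Hence $U_0\in\mathcal A(M,\varepsilon,\alpha)$ whenever $\alpha\ge\max\{1,1/(\varepsilon l)\}$.
\end{proof}

\end{document}
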